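# A short coupling proof of the hydrodynamic limit for the conservative ∇φ model with Dirichlet boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nishikawa's hydrodynamic limit for the volume-conserving Ginzburg–Landau ∇φ model on a bounded Lipschitz domain. The proof uses one device twice: we drive two diffusions by the same noise and use the monotonicity of $V'$. The first use identifies the equilibrium profile in an external field. The second compares the dynamics with finitely many such equilibria. No infinite-volume Gibbs measures, local equilibrium or regularity theory are needed. We also correct the geometric assumption in the original statement, and show by example that a correction is necessary.

## 1. The theorem

### 1.1 The model and the limit equation

Let $D\subset\mathbb R^d$ be a bounded connected Lipschitz domain. Let $V\in C^2(\mathbb R)$ be even, with $0<c_-\le V''\le c_+$, and normalize $V(0)=0$. Put
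$$D_N=\{x\in\mathbb Z^d:\ x+[-\tfrac52,\tfrac52)^d\subset ND\},\qquad Q_x=N^{-1}\big(x+[-\tfrac12,\tfrac12)^d\big).$$
Write $x\sim y$ for nearest neighbours, and let $\Delta_{D_N}g(x)=\sum_{y\in D_N,\,y\sim x}(g(y)-g(x))$. The heights $\phi_t$ vanish outside $D_N$, and on $D_N$ they solve
$$d\phi_t=\Delta_{D_N}U(\phi_t)\,dt+\sqrt{-2\Delta_{D_N}}\,dw_t,\qquad U(\phi)(x)=\sum_{y\in\mathbb Z^d,\,y\sim x}V'(\phi(x)-\phi(y)).$$
Here the $w_t(x)$ are independent standard Brownian motions. The macroscopic height $h^N(t)$ equals $N^{-1}\phi_{N^4t}(x)$ on the cell $Q_x$.

The *surface tension* of Funaki and Spohn [FS] is the pointwise limit $\sigma=\lim_n\sigma_n$, where
$$\sigma_n(p)=-n^{-d}\log\frac{Z_n(p)}{Z_n(0)},\qquad Z_n(p)=\int\exp\Big(-\sum_{x,i}V\big(p_i+\phi(x+e_i)-\phi(x)\big)\Big)\,d\phi .$$
The integral is over functions on $(\mathbb Z/n\mathbb Z)^d$ that vanish at one fixed site. The existence of this limit is the only fact about the ∇φ model that we take from the literature.

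We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the dualities extending it. Let $\mathbb H=H^1(D)^*$, with norm $\|\cdot\|_*$, and let $H^{-1}=H^1_0(D)^*$. Define $A:H^1_0(D)\to H^{-1}$ and $L:H^1(D)\to\mathbb H$ by
$$\langle Au,g\rangle=\int_D\nabla\sigma(\nabla u)\cdot\nabla g,\qquad \langle Lf,g\rangle=\int_D\nabla f\cdot\nabla g .$$
Let $G$ be the inverse of $L$ between the mean-zero subspaces. The limit equation is
$$\partial_th=-\Delta\operatorname{div}\nabla\sigma(\nabla h)=-LAh. \tag{1}$$

A *weak solution* with initial value $h_0\in\mathbb H$ is a function $h\in C([0,\infty);\mathbb H)\cap L^2_{\rm loc}([0,\infty);H^1_0(D))$ such that $\langle h(t),1\rangle=\langle h_0,1\rangle$ and
$$\langle G(h(t)-h_0),g\rangle=-\int_0^t\langle Ah(s),g\rangle\,ds\quad\text{for all } t\ge0 \text{ and all } g\in H^1_0(D)\text{ with }\int g=0. \tag{2}$$
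This is the integrated form of [N, Definition 3.2]. There is exactly one weak solution (Section 2.1).

### 1.2 The geometric assumption

Assumption 2.1 of [N] says that nearby sites are joined by short paths. Precisely, two sites of $ND\cap\mathbb Z^d$ within distance 2 of a common exterior site must be at bounded graph distance in $ND\cap\mathbb Z^d$. We use it in the following form.

**(C)** For each $R$ there is $C_R$ such that, for large $N$, any $x,y\in D_N$ with $|x-y|\le R$ are joined by a path in $D_N$ of length at most $C_R$.

This holds for boxes. It also holds for $C^1$ domains: move both sites inward along a coordinate direction transversal to the boundary, and join them there.

The role of the assumption in [N, §3.5] is to give the following extension inequality. Let $D_N^+$ be the set of vertices of the unit lattice cubes that meet $ND$.

**(E)** There is $C$ such that, for large $N$, every $g:D_N\to\mathbb R$ has an extension to $D_N^+$ with
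$$\sum_{x\sim y\text{ in }D_N^+}(g(x)-g(y))^2\le C\sum_{x\sim y\text{ in }D_N}(g(x)-g(y))^2 .$$

*Proof that (C) implies (E).* By the interior cone property, each $x\in D_N^+$ is within bounded distance of a nearest site $\pi(x)\in D_N$. Extend $g$ by $g\circ\pi$. For $x\sim y$, apply Cauchy–Schwarz along a path of bounded length from $\pi(x)$ to $\pi(y)$. Each bond of $D_N$ is used a bounded number of times. ∎

The change from the printed assumption is not a limitation of our method. The appendix gives a triangle that satisfies Assumption 2.1 as printed, and for which the conclusion of [N, Theorem 2.1] is false. We prove the theorem whenever (E), the property on which the original proof relies, holds.

### 1.3 Result and earlier work

**Theorem 1.** *Assume (C), or merely (E). Let $h_0\in\mathbb H$, suppose that $\mathbb E\|h^N(0)-h_0\|_*^2\to0$, and let $h$ be the weak solution of (1) with initial value $h_0$. Then for every $T>0$,*
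$$\sup_{0\le t\le T}\mathbb E\|h^N(t)-h(t)\|_*^2+\int_0^T\mathbb E\|h^N(t)-h(t)\|^2\,dt\longrightarrow0 .$$

Nishikawa's theorem [N, Theorem 2.1] is the convergence $\mathbb E\|h^N(t)-h(t)\|_*^2\to0$ for each fixed $t$, with $h_0\in L^2(D)$. It followed the periodic case [N02] and the non-conservative results [FS, N03]. To my knowledge, [N] contains the only earlier proof. That proof has three main parts:

- It mollifies $\sigma$, discretizes (1), and proves $W^{1,p}$ and oscillation estimates for the scheme.
- It shows by entropy production that translation-invariant stationary measures of the infinite system are Gibbs measures.
- It uses the classification of Gibbs measures from [FS, N02] to establish local equilibrium.

For the non-conservative dynamics there are also proofs by logarithmic Sobolev inequalities [F], and quantitative proofs by two-scale expansion [AD, D].

**What is new** is the proof, which needs none of these ingredients. Its core is two short computations, (9) and (13). Its outside inputs are the Prékopa and Brascamp–Lieb inequalities [BL], and textbook facts on Sobolev spaces, monotone operators and finite-dimensional diffusions. Uniformity in $t$, convergence in space-time $L^2$, and initial data in all of $\mathbb H$ come at no extra cost.

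Several ideas are borrowed. Coupling Langevin dynamics through their noise is used in [FS], and the homogenization viewpoint is that of [AD]. Section 3 is a stochastic version of Tartar's oscillating test functions [T], combined with Minty's trick [M]. Section 4 follows the principle that convergence of stationary monotone problems implies convergence of the flows [BP]. Related ideas for other particle systems are coupling with stationary processes [R], consistency–stability estimates [MM], and convergence of gradient flows [Fa].

## 2. Preliminaries

Throughout, $N$ is large and constants $c,C>0$ do not depend on $N$. Fix $\zeta\in C_c^\infty(D)$ with $\int\zeta=1$. Apart from (E), we use only the following property of $D_N$.

**(D)** $Q_x\subset D$ for all $x\in D_N$, and $D_N$ contains every site of $ND$ at distance at least $C$ from $\partial(ND)$.

### 2.1 The surface tension and the weak solution

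**Lemma 2.** *The function $\sigma$ is $C^1$, and $\nabla\sigma_n\to a:=\nabla\sigma$ pointwise. The map $a$ is Lipschitz, and $(a(p)-a(q))\cdot(p-q)\ge c_-|p-q|^2$.*

*Proof.* Differentiating twice shows that $D^2\sigma_n$ is an average of diagonal matrices with entries $V''$, minus $n^{-d}$ times a covariance matrix. Hence $D^2\sigma_n\le c_+$.

Write $V(s)=c_-s^2/2+V_0(s)$ with $V_0$ convex. Discrete gradients sum to zero on the torus, so the energy in $Z_n(p)$ is $c_-n^d|p|^2/2$ plus a jointly convex function of $(p,\phi)$. Prékopa's theorem says that marginals of log-concave functions are log-concave. Hence $D^2\sigma_n\ge c_-$.

Since $\nabla\sigma_n(0)=0$ by symmetry, the claims follow from the Arzelà–Ascoli theorem. ∎

Thus $A$ is Lipschitz and strongly monotone. In particular,
$$\|\nabla(u-v)\|\le C\|Au-Av\|_{H^{-1}}. \tag{3}$$

We recall a standard theorem [B, Theorem 4.10]. If $\mathcal V\subset\mathcal H\subset\mathcal V^*$ is a Gelfand triple and $\mathcal A:\mathcal V\to\mathcal V^*$ is Lipschitz and strongly monotone, then $\dot y+\mathcal Ay=0$ has a unique solution in $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)$ for each initial value in $\mathcal H$. Take for $\mathcal V$ and $\mathcal H$ the mean-zero subspaces of $H_0^1(D)$ and $\mathbb H$, the latter with scalar product $\langle y,Gy'\rangle$. With $y=h-\langle h_0,1\rangle\zeta$, this gives existence and uniqueness for (2).

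Put $F(t)=\int_0^tAh(s)\,ds\in H^{-1}$. Testing (2) with $g=\varphi-\zeta\int\varphi$, for $\varphi\in H_0^1(D)$, gives
$$F(t)=-G(h(t)-h_0)+\kappa(t),\qquad \kappa(t)=\langle F(t)+G(h(t)-h_0),\zeta\rangle .$$
The scalar function $\kappa$ is continuous. Therefore
$$F\in C([0,\infty);H^1(D)),\qquad h(t)=h_0-LF(t). \tag{4}$$

### 2.2 Step functions

Let $X_N\subset L^2(D)$ be the space of functions that take a constant value $u_x$ on each cell $Q_x$, with $u_x=0$ for $x\notin D_N$. Let $P_N$ be the orthogonal projection onto $X_N$. It converges strongly to the identity on $L^2(D)$. Put $\zeta_N=P_N\zeta$, so that $\int\zeta_N=1$.

Let $\nabla_Nu$ have components $\nabla_{N,i}u=N(u(\cdot+e_i/N)-u)$, regarded as functions on $\mathbb R^d$. Summing along lattice lines gives $\|u\|\le C\|\nabla_Nu\|$ on $X_N$. Define $A_N,L_N:X_N\to X_N$ by
$$\langle A_Nu,v\rangle=\langle V'(\nabla_Nu),\nabla_Nv\rangle,\qquad \langle L_Nu,v\rangle=N^{2-d}\sum_{x\sim y\text{ in }D_N}(u_x-u_y)(v_x-v_y).$$
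Here $V'$ acts componentwise and each bond is counted once. Then $L_N=-N^2\Delta_{D_N}$ and $A_Nu=NU(Nu)$, so
$$dh^N=-L_NA_Nh^N\,dt+\sqrt{2L_N}\,dB, \tag{5}$$
where the cell values $B_x$ are independent standard Brownian motions.

The next lemma is linear and deterministic. Part (c) is the only place where (E) is used.

**Lemma 3.**

(a) *For $u\in H_0^1(D)$, $\|\nabla_NP_Nu\|\le C\|\nabla u\|$.*

(b) *For $f\in H^1(D)$, $\langle L_NP_Nf,P_Nf\rangle\le\|\nabla f\|^2$, and $L_NP_Nf\to Lf$ in $\mathbb H$.*

(c) *There is a scalar product $(\cdot,\cdot)_N$ on $X_N$ such that, for $g,z\in X_N$,*
$$c\|z\|_*\le\|z\|_N\le C\|z\|_*,\qquad (L_Ng,z)_N=\big\langle g,\ z-\langle z,1\rangle\zeta_N\big\rangle .$$

*Proof.* Let $k_{x,i}=\int_0^1 1_{Q_x+se_i/N}\,ds$. This function is nonnegative, vanishes outside $Q_x\cup Q_{x+e_i}$, and has integral $N^{-d}$. Moreover $\sum_xk_{x,i}=1$. The cell averages $\bar f_x$ of an $H^1$ function satisfy
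$$N(\bar f_{x+e_i}-\bar f_x)=N^d\langle\partial_if,k_{x,i}\rangle. \tag{6}$$

(a) Extend $u$ by zero, and let $\bar u$ be the step function formed by all its cell averages. By (6) and Jensen's inequality, $\|\nabla_N\bar u\|\le\|\nabla u\|$. Let $\delta=\operatorname{dist}(\cdot,\partial D)$. By (D) and Hardy's inequality on Lipschitz domains,
$$\|\nabla_N(\bar u-P_Nu)\|\le CN\|u\,1_{\{\delta\le C/N\}}\|\le C\|u/\delta\|\le C\|\nabla u\|.$$

(b) By (6), for $\varphi\in H^1(D)$,
$$\langle L_NP_Nf,\varphi\rangle=\sum_i\langle S_{N,i}\partial_if,\partial_i\varphi\rangle,\qquad S_{N,i}g=\sum_{x:\ x,\,x+e_i\in D_N}N^d\langle g,k_{x,i}\rangle k_{x,i}.$$
Each $S_{N,i}$ is a contraction of $L^2(D)$, by Jensen's inequality. Also $S_{N,i}g\to g$ for $g\in C_c(D)$, and hence for all $g\in L^2(D)$. Both claims follow.

(c) Given $g\in X_N$, extend its values by (E), and let $\hat g$ be their multilinear interpolation on the grid $N^{-1}\mathbb Z^d$. On each grid cube, $N^{-1}|\nabla\hat g|$ and the oscillation of $\hat g$ are at most $C$ times the largest increment along an edge. Hence
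$$\|\nabla\hat g\|_{L^2(D)}^2+N^2\|g-P_N\hat g\|^2\le C\langle L_Ng,g\rangle .$$
Fix $\beta\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int\beta=1$, and set
$$\tilde g(\theta)=\hat g(\theta)+\sum_{x\in D_N}(g-P_N\hat g)_x\,\beta(N\theta-x).$$
Then $P_N\tilde g=g$ and $\|\nabla\tilde g\|^2_{L^2(D)}\le C\langle L_Ng,g\rangle$.

Let $K_Ng=L_Ng+\langle\zeta_N,g\rangle\zeta_N$. By Poincaré's inequality, the mean of $\tilde g$ on $D$ differs from $\langle\zeta_N,\tilde g\rangle=\langle\zeta_N,g\rangle$ by at most $C\|\nabla\tilde g\|_{L^2(D)}$. Together with (b), this gives
$$\|\tilde g\|_{H^1(D)}^2\le C\langle K_Ng,g\rangle,\qquad \langle K_NP_N\varphi,P_N\varphi\rangle\le C\|\varphi\|_{H^1(D)}^2 .$$
In particular $K_N$ is positive definite. Define $(z,z')_N=\langle z,K_N^{-1}z'\rangle$, so that
$$\|z\|_N=\sup\{\langle z,g\rangle:\ g\in X_N,\ \langle K_Ng,g\rangle\le1\}.$$
Since $\langle z,g\rangle=\langle z,\tilde g\rangle$ and $\langle z,\varphi\rangle=\langle z,P_N\varphi\rangle$, the two inequalities give the equivalence of norms.

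Finally, let $y=K_N^{-1}z$. Integrating $L_Ny+\langle\zeta_N,y\rangle\zeta_N=z$ gives $\langle\zeta_N,y\rangle=\langle z,1\rangle$. Hence $(L_Ng,z)_N=\langle g,L_Ny\rangle=\langle g,z-\langle z,1\rangle\zeta_N\rangle$. ∎

We shall also use a standard fact about diffusions in $\mathbb R^n$. Suppose that $\nabla W$ is Lipschitz, $e^{-W}$ is integrable, and $M$ is a constant symmetric nonnegative matrix. Then the probability measure proportional to $e^{-W}$ is stationary for
$$du=-M\nabla W(u)\,dt+\sqrt{2M}\,dB. \tag{7}$$

## 3. First coupling: equilibrium in an external field

For $f\in L^2(D)$, let $\mu_N^f$ be the probability measure on $X_N$ with density proportional to
$$\exp\Big(-N^d\Big[\int\sum_iV(\nabla_{N,i}\psi)-\langle f,\psi\rangle\Big]\Big).$$

**Proposition 4.** *There is a unique $u\in H_0^1(D)$ with $Au=f$. If $\psi$ has law $\mu_N^f$, then $\mathbb E\|\psi-u\|^2\to0$.*

Laws of large numbers of this kind also follow from the large deviation principle of [DGI]. We give a direct proof.

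*Proof.* **Step 1: two fields and their moments.** Choose an integer $\ell$ with $\overline D\subset(-\ell/4,\ell/4)^d$. In this proof we work on the torus $(\mathbb R/\ell\mathbb Z)^d$, whose cells are indexed by $(\mathbb Z/\ell N\mathbb Z)^d$.

For a proper subset $\Lambda$ of these sites, consider step functions vanishing off $\Lambda$, with density proportional to $e^{-W}$, where
$$W(\omega)=N^d\Big[\int\sum_iV(p_i+\nabla_{N,i}\omega)-\langle g,\omega\rangle\Big].$$
We need two cases:

- The field $\psi$ has $\Lambda=D_N$, tilt $0$, and $g=f$.
- The field $\chi$ has an arbitrary tilt $p\in\mathbb R^d$ and $g=0$. Its set $\Lambda$ consists of all sites but one, the omitted site lying outside $D_N$.

Constants in this proof may depend on $f$, $p$, and the test function $\eta$ below. We claim that, for $\omega=\psi$ and for $\omega=\chi$,
$$\mathbb E\|\omega-\mathbb E\omega\|^2\le C/N,\qquad \mathbb E\|\nabla_N\omega\|^2\le C. \tag{8}$$

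The Brascamp–Lieb inequality says that if $D^2W\ge M$ for a constant positive definite matrix $M$, then $\operatorname{Var}(\omega_x)\le\sup_{v\ne0} v_x^2/(v\cdot Mv)$. Here we can take $v\cdot Mv=c_-N^2\sum_{y\sim y'}(v_y-v_{y'})^2$. Every site $x$ is joined to a site outside $\Lambda$ by a path of length at most $CN$. Cauchy–Schwarz along this path gives $v\cdot Mv\ge cNv_x^2$, which proves the first bound.

For the second, integration by parts gives $\mathbb E\sum_{x\in\Lambda}\omega_x\,\partial W/\partial\omega_x=|\Lambda|$. That is,
$$\mathbb E\langle V'(p+\nabla_N\omega),\nabla_N\omega\rangle=N^{-d}|\Lambda|+\mathbb E\langle g,\omega\rangle .$$
Since $\int\nabla_N\omega=0$, the left side is at least $c_-\mathbb E\|\nabla_N\omega\|^2$. The last term vanishes for $\chi$, and is at most $C\,\mathbb E\|\nabla_N\psi\|$ for $\psi$. This proves (8).

The law of $\nabla_N\chi$ is invariant under lattice translations, because it has a translation-invariant density on the vector space of periodic gradients. So $\mathbb E\nabla_N\chi$ is constant. Its integral is zero, so it vanishes. Using the definition of $\sigma_n$ for the second identity, we get
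$$\mathbb E\chi=0,\qquad \mathbb EV'(p+\nabla_N\chi)=\nabla\sigma_{\ell N}(p).$$

**Step 2: mean profile and mean flux.** Put $u_N=\mathbb E\psi$ and $j_N=\mathbb EV'(\nabla_N\psi)$. By (8), the functions $u_N$, $\nabla_Nu_N$ and $j_N$ are bounded in $L^2$. It follows that $\|u_N(\cdot+y)-u_N\|\le C(|y|+1/N)$. By the Kolmogorov–Riesz theorem, every subsequence has a further subsequence along which
$$u_N\to u,\qquad \nabla_Nu_N\rightharpoonup\nabla u,\qquad j_N\rightharpoonup j\qquad\text{in }L^2 .$$
The limit $u$ is in $H^1$ and vanishes outside the Lipschitz domain $D$, so $u\in H_0^1(D)$.

The identity $\mathbb E\nabla W(\psi)=0$ says that $\langle j_N,\nabla_Nv\rangle=\langle f,v\rangle$ for $v\in X_N$. For $\varphi\in C_c^\infty(D)$, we have $P_N\varphi\to\varphi$ and $\nabla_NP_N\varphi\to\nabla\varphi$ uniformly. Hence $-\operatorname{div}j=f$ in $H^{-1}$.

It remains to show that $j=a(\nabla u)$ in $D$. Then $Au=f$, which determines $u$ by (3). So the whole sequence $u_N$ converges to $u$, and (8) finishes the proof.

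**Step 3: coupling.** Fix $p\in\mathbb R^d$ and $0\le\eta\in C_c^\infty(D)$. Put $\eta_N=P_N\eta$ and $\lambda(\theta)=p\cdot\theta$ on $D$. Let $\psi_t$ and $\chi_t$ be the stationary diffusions (7) for the two fields, with $M=I$ and with the same Brownian motion at each site of $D_N$. Start them from independent samples. Set
$$w=P_N(\psi_t-\chi_t-\lambda),\qquad J=V'(\nabla_N\psi_t)-V'(p+\nabla_N\chi_t).$$
The noise cancels in $w$, and $\langle\dot w,v\rangle=-\langle J,\nabla_Nv\rangle+\langle f,v\rangle$ for $v\in X_N$.

On every bond touching the support of $\eta_N$ we have $\nabla_{N,i}w=\nabla_{N,i}\psi_t-(p_i+\nabla_{N,i}\chi_t)$. Since $V'$ is increasing, $J_i\nabla_{N,i}w\ge0$ on these bonds. The product rule
$$\nabla_{N,i}(\eta_Nw)=\eta_N(\cdot+e_i/N)\,\nabla_{N,i}w+w\,\nabla_{N,i}\eta_N$$
therefore gives
$$\frac12\frac d{dt}\langle w,\eta_Nw\rangle\le-\langle J,w\nabla_N\eta_N\rangle+\langle f,\eta_Nw\rangle. \tag{9}$$

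Each of the two processes is stationary. So at all times
$$\mathbb Ew=u_N-P_N\lambda,\qquad \mathbb EJ=j_N-\nabla\sigma_{\ell N}(p),$$
and (8) gives $\mathbb E\|w-\mathbb Ew\|^2\le C/N$ and $\mathbb E\|J\|^2\le C$. By Cauchy–Schwarz, the expectation of the right side of (9) is at most
$$-\langle\mathbb EJ,(\mathbb Ew)\nabla_N\eta_N\rangle+\langle f,\eta_N\mathbb Ew\rangle+CN^{-1/2}.$$
This number does not depend on $t$. It must be nonnegative, since otherwise $\mathbb E\langle w,\eta_Nw\rangle$ would eventually become negative. Letting $N\to\infty$ along the subsequence, we obtain
$$\langle j-a(p),(u-\lambda)\nabla\eta\rangle\le\langle f,\eta(u-\lambda)\rangle=\langle j-a(p),\nabla(\eta(u-\lambda))\rangle .$$
The equality holds because $-\operatorname{div}(j-a(p))=f$. Thus
$$\int\eta\,(j-a(p))\cdot(\nabla u-p)\ge0 .$$

Since $\eta$ was arbitrary, at almost every point of $D$ we have $(j-a(p))\cdot(\nabla u-p)\ge0$ for all rational $p$, and so by continuity for all $p$. At such a point take $p=\nabla u-\varepsilon q$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $(j-a(\nabla u))\cdot q\ge0$ for every $q\in\mathbb R^d$. Hence $j=a(\nabla u)$. ∎

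## 4. Second coupling: the dynamics

Equation (1) is the system $\dot v+Lf=0$, $Av=f$. We show that $h^N$ stays close to any approximate solution of this system.

**Proposition 5.** *Let $v\in H^1(0,T;H^1_0(D))$ and $f\in L^2(0,T;H^1(D))$, and put*
$$\rho=\|\dot v+Lf\|_*^2+\|Av-f\|_{H^{-1}}^2 .$$
*Then, with $C_T$ independent of $v$ and $f$,*
$$\begin{aligned}&\limsup_N\Big[\sup_{t\le T}\mathbb E\|h^N(t)-v(t)\|_*^2+\int_0^T\mathbb E\|h^N-v\|^2\,dt\Big]\\&\qquad\le C_T\Big[\limsup_N\mathbb E\|h^N(0)-v(0)\|_*^2+\int_0^T\rho\,dt\Big].\end{aligned} \tag{10}$$

*Proof.* We may assume that the right side is finite. It is continuous in $f\in L^2(0,T;H^1(D))$, and the left side does not involve $f$. So we may also assume that $f$ is constant on each interval of a finite partition of $[0,T]$. The constants below do not depend on $v$, $f$ or the partition.

Fix one interval $[s,s']$ of the partition, and let $u\in H_0^1(D)$ solve $Au=f$ there. Start $\psi$ at time $s$ from an independent sample of $\mu_N^f$, and let it solve
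$$d\psi=-L_N(A_N\psi-P_Nf)\,dt+\sqrt{2L_N}\,dB,$$
with the same $B$ as in (5). This is (7) with $M=L_N$, so $\psi$ is stationary. By Proposition 4,
$$\sup_{s\le t\le s'}\mathbb E\|\psi(t)-P_Nu\|^2\to0. \tag{11}$$

Put $r=P_N(v-u)$ and $z=h^N-\psi-r$. The noise cancels again, so $z$ is absolutely continuous and
$$\dot z=-L_N(A_Nh^N-A_N\psi)-e_N,\qquad e_N=P_N\dot v+L_NP_Nf. \tag{12}$$
By Lemma 3(b), $e_N\to\dot v+Lf$ in $L^2(s,s';\mathbb H)$.

By the mean value theorem, $V'(\nabla_Nh^N)-V'(\nabla_N\psi)=b\,\nabla_N(z+r)$, where $b$ is a field of diagonal matrices with entries in $[c_-,c_+]$. Put $m=\langle z,1\rangle$. Lemma 3(c) and Young's inequality give
$$\begin{aligned}\frac12\frac d{dt}\|z\|_N^2&=-\big\langle b\,\nabla_N(z+r),\nabla_N(z-m\zeta_N)\big\rangle-(e_N,z)_N\\&\le-\frac{c_-}2\|\nabla_Nz\|^2+C\|\nabla_Nr\|^2+Cm^2\|\nabla_N\zeta_N\|^2+\|e_N\|_N\|z\|_N .\end{aligned} \tag{13}$$
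By Lemma 3 and (3),
$$|m|\le C\|z\|_N,\qquad\|\nabla_N\zeta_N\|\le C,\qquad\|\nabla_Nr\|\le C\|Av-f\|_{H^{-1}}.$$
Hence, for a constant $\gamma>0$,
$$\frac d{dt}\|z\|_N^2+c\|z\|^2\le\gamma\|z\|_N^2+C\big(\|e_N\|_*^2+\|Av-f\|_{H^{-1}}^2\big). \tag{14}$$

Let $y=h^N-P_Nv$, and suppose that $\mathbb E\|y(s)\|_N^2$ is bounded in $N$. We claim that, uniformly in $t\in[s,s']$,
$$e^{-\gamma t}\mathbb E\|y(t)\|_N^2+c\int_s^te^{-\gamma t'}\mathbb E\|y(t')\|^2dt'\le e^{-\gamma s}\mathbb E\|y(s)\|_N^2+C\int_s^t\rho\,dt'+o(1). \tag{15}$$
Indeed, integrating (14) and taking expectations gives (15) with $z$ in place of $y$. Now $y-z=\psi-P_Nu$ and $\|\cdot\|_N\le C\|\cdot\|$. So by (11), all terms of that inequality are bounded in $N$, and replacing $z$ by $y$ changes each of them by $o(1)$.

The boundedness assumption holds at $s=0$, and (15) passes it from each interval to the next. The process $y$ is defined on all of $[0,T]$ and does not involve $\psi$. So the finitely many inequalities (15) telescope, and (15) holds with $s=0$, uniformly in $t\in[0,T]$. Finally, $P_Nv\to v$ in $C([0,T];L^2(D))$, and Lemma 3(c) gives (10). ∎

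**Proof of Theorem 1.** Take $F$ from (4). For $\tau>0$ put
$$v^\tau(t)=\frac1\tau\int_t^{t+\tau}h(s)\,ds,\qquad f^\tau(t)=\frac{F(t+\tau)-F(t)}\tau=\frac1\tau\int_t^{t+\tau}Ah(s)\,ds .$$
By (4), this pair is admissible in Proposition 5, and $\dot v^\tau+Lf^\tau=0$.

As $\tau\to0$, we have $v^\tau\to h$ in $C([0,T];\mathbb H)$ and in $L^2(0,T;H_0^1(D))$. Also $f^\tau\to Ah$ in $L^2(0,T;H^{-1})$. Since $A$ is Lipschitz, $Av^\tau-f^\tau\to0$ in $L^2(0,T;H^{-1})$.

The right side of (10) for this pair is
$$C_T\Big[\|h_0-v^\tau(0)\|_*^2+\int_0^T\|Av^\tau-f^\tau\|_{H^{-1}}^2\,dt\Big],$$
which tends to $0$ with $\tau$. The triangle inequality completes the proof. ∎

## Appendix. The printed geometric assumption is not sufficient

This appendix is not used in the proof of Theorem 1. It shows that [N, Theorem 2.1] fails under Assumption 2.1 as printed, even if that assumption is imposed on both $ND\cap\mathbb Z^d$ and $D_N$. The reason is that $D_N$ can have an isolated site, whose height never changes.

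**The domain.** Let
$$D=\{\theta\in\mathbb R^2:\ 5\theta_2<\theta_1<17\theta_2,\ \theta_2<2\}.$$
(Translating by $(-10,-1)$ puts the origin in $D$, as in [N], and changes nothing else.) With $x_*=(40,5)$, direct computation gives
$$ND\cap\mathbb Z^2=\{5x_2<x_1<17x_2,\ 1\le x_2<2N\},$$
$$D_N=x_*+\{5x_2\le x_1\le17x_2,\ 0\le x_2\le2N-8\}.$$
Let $D_N'=D_N\setminus\{x_*\}$. In both $ND\cap\mathbb Z^2$ and $D_N'$, the rows are intervals, consecutive rows overlap, and their endpoints differ by at most 17. So both sets satisfy (C). The site $x_*$ is at distance $\sqrt{26}>4$ from $D_N'$. Hence the printed assumption holds for $ND\cap\mathbb Z^2$ and for $D_N$.

**The initial data.** Put
$$s_N=\varepsilon_NN^2\,1_{Q_{x_*}},\qquad s_N'=\varepsilon_NN^2\,1_{Q_{x_*+(5,1)}},\qquad h^N(0)=s_N-s_N',$$
where $\varepsilon_N>0$ is chosen so that $\|s_N\|_*=1$. Testing $s_N$ against $\log\log(100/|\theta|)\in H^1(D)$ shows that $\varepsilon_N\to0$.

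By Poincaré's inequality on the convex hull of the two cells, and scaling in dimension two, the two cell averages of any $\varphi\in H^1(D)$ differ by at most $C\|\nabla\varphi\|$. Thus $\|h^N(0)\|_*\le C\varepsilon_N\to0$. The hypothesis on the initial data therefore holds with $h_0=0$, and the weak solution is $h\equiv0$.

**Failure of convergence.** Since $x_*$ is isolated, $h^N(t)=s_N+\tilde h^N(t)$, where $\tilde h^N$ is the dynamics on $D_N'$ started from $-s_N'$. The sets $D_N'$ satisfy (D) and (E), and $\|s_N'\|_*\to1$. So Proposition 5 with $v=f=0$ shows that $\int_0^1\mathbb E\|\tilde h^N\|^2dt$ is bounded.

Let $g_N\in H^1(D)$ be the Riesz representative of $s_N$, so that $\|g_N\|_{H^1(D)}=\langle s_N,g_N\rangle=1$. Bounded functions are dense in $H^1(D)$ and $\|s_N\|_{L^1}\to0$, so $g_N\rightharpoonup0$ in $H^1(D)$. By Rellich's theorem, $\|g_N\|\to0$. Consequently
$$\langle h^N(t),g_N\rangle=1+\langle\tilde h^N(t),g_N\rangle\to1\quad\text{in }L^2(dt\otimes d\mathbb P).$$
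Passing to a subsequence, we get $\limsup_N\mathbb E\|h^N(t)-h(t)\|_*^2\ge1$ for almost every $t\in(0,1)$.

For $d>2$ the same argument applies to $D\times(-1,1)^{d-2}$, whose lattice domain is the product of $D_N$ with a box. Multiply $s_N$ and $s_N'$ by the indicator of the cells of that box, and take $g_N$ independent of the extra variables.
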